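\documentclass[oneside,letterpaper,11pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1.35in,right=1.35in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{introthm}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\divv}{div}

\title[Counting real nodal plane curves]{The number of rigid isotopy classes\\ of real nodal plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25 (primary), 14H50, 14N10}

\begin{document}

\begin{abstract}
Irreducible nodal plane curves of degree $d$ and genus $g$ depend on $n=3d+g-1$ parameters. We show that the logarithm of the number of rigid isotopy classes of such real curves has order $n\log(2d^2/n)$, uniformly in $g$. For rational curves we also find the leading constant: there are $d^{(6+o(1))d}$ classes. Both statements hold for isotopy types as well. The upper bound comes from intersection theory on a covering of the Severi variety.
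\end{abstract}

\maketitle

\section*{Introduction}

Rigid isotopy classifications of real plane curves are known only in low degrees. Non-singular sextics were treated by V.~Nikulin~\cite{Nikulin}, and irreducible sextics with non-real nodes by J.~Josi~\cite{Josi}. Nodal rational quintics were classified up to isotopy by I.~Itenberg, G.~Mikhalkin and J.~Rau~\cite{IMR}, and up to rigid isotopy by A.~Jaramillo Puentes~\cite{JP}. The results on sextics depend on the periods of K3 surfaces, and the problem is open already for non-singular curves of degree seven.

For large degrees, S.~Orevkov and V.~Kharlamov~\cite{OK} proposed to count the classes instead of listing them. They proved that non-singular curves of degree $d$ have $\exp(\Theta(d^2))$ isotopy types. For rigid isotopy classes, the general bounds of real algebraic geometry, applied to the discriminant, give $\exp(O(d^2\log d))$. Here we determine the order of growth of both counts for nodal curves of every degree and genus.

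\subsection*{Statement of the results}
Let $d\ge3$ and $0\le g\le(d-1)(d-2)/2$. The \emph{Severi variety} $V_{d,g}$ parametrizes irreducible nodal curves in $\CP^2$ of degree $d$ and geometric genus $g$. Put
\[
n=\dim V_{d,g}=3d+g-1,\qquad m=d^2/n\ \ge 1 .
\]
We consider three numbers.
\begin{itemize}
\item $R(d,g)$ is the number of connected components of $\RR V_{d,g}$, that is, of \emph{rigid isotopy classes}. Both real and non-real nodes are allowed.
\item $I(d,g)$ is the number of \emph{isotopy types} of the real parts $\RR C\subset\RP^2$ of the curves $C\in\RR V_{d,g}$. Clearly $I(d,g)\le R(d,g)$.
\item $N_{d,g}$ is the degree of $V_{d,g}$, that is, the number of its members through $n$ general points.
\end{itemize}

\begin{introthm}\label{thm:order}
There are absolute constants $c_1,c_2>0$ such that, for all sufficiently large $d$ and all $g$,
\[
c_1\,n\log\frac{2d^2}{n}\ \le\ \log I(d,g)\ \le\ \log R(d,g)\ \le\ c_2\,n\log\frac{2d^2}{n}.
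\]
\end{introthm}

When the genus is small, the leading term can be found exactly.

\begin{introthm}\label{thm:six}
If $d\to\infty$ and $g=o(d)$, in particular for rational curves, then
\[
\log I(d,g)\sim\log R(d,g)\sim 6\,d\log d .
\]
\end{introthm}

The upper bounds are deduced from the following inequality between the real classification and complex enumerative geometry.

\begin{introthm}\label{thm:bound}
For all $d\ge3$ and all $g$,
\[
R(d,g)\ \le\ \Bigl(\frac{17\,d^2}{n}\Bigr)^{n}N_{d,g}.
\]
\end{introthm}

This has the shape of H.~Warren's bound~\cite{Warren} for the number of chambers cut out of $\RR^n$ by about $d^2$ hypersurfaces of bounded degree. The essential feature is the denominator $n$, which is not available for a single arbitrary hypersurface of degree $d^2$. We obtain it by splitting the discriminant into the critical values of the defining polynomial. Counting chambers by the critical points of a product is a familiar device; compare~\cite{CHKS}. The lower bound in Theorem~\ref{thm:six} is in the spirit of the enumeration of order types by J.~Goodman and R.~Pollack~\cite{GP} and by N.~Alon~\cite{Alon}.

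For the class of curves considered in~\cite{Josi} we obtain the following.

\begin{corollary*}
Let $d$ be large, let $g\ge d$, and let the number of nodes $(d-1)(d-2)/2-g$ be even. The logarithm of the number of rigid isotopy classes of curves in $\RR V_{d,g}$ without real nodes lies between $c_3\,g$ and $c_4\,g\log(2d^2/g)$, where $c_3,c_4>0$ are absolute constants. In particular, it has order $d^2$ if $g\ge\varepsilon d^2$ for a fixed $\varepsilon>0$.
\end{corollary*}

These results count the classes and do not classify them. We do not determine the leading constant outside the range $g=o(d)$, nor whether the logarithm in the corollary is necessary.

\subsection*{Organization of the paper}
In Section~\ref{sec:crit} we bound $R(d,g)$ in terms of the degree of an explicit map. In Section~\ref{sec:degree} we estimate this degree, which proves Theorem~\ref{thm:bound}. Section~\ref{sec:severi} contains a bound for $N_{d,g}$ that is uniform in the genus. Section~\ref{sec:constr} gives three constructions of real curves, one for each range of the genus. The estimates are combined in Section~\ref{sec:proofs}.

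\section{Rigid isotopy classes and critical points}\label{sec:crit}

Write $V=V_{d,g}$. Let $\delta=(d-1)(d-2)/2-g$ be the number of nodes, and let $N=n+\delta=d(d+3)/2$. We use the following facts; see~\cite{Harris}. The reduced curves of degree $d$ with exactly $\delta$ nodes and no other singular points form a smooth subvariety of $\CP^N$ of dimension $n$. Its tangent space at a curve is given by the forms vanishing at the nodes. The variety $V$ is one of its connected components.

\subsection{An equation for the boundary}
Let $A$ be the space of polynomials $F(x,y)$ of degree $d$ in which $y^d$ has coefficient $1$. It is an affine chart of $\CP^N$, and the remaining coefficients identify it with $\CC^N$. For $F\in A$ let $F_d$ be the homogeneous part of degree $d$, and put
\[
f(u)=F_d(1,u),\qquad \Delta(F)=\prod_{f'(u)=0}f(u),
\]
the roots being counted with multiplicity. Up to a constant factor, $\Delta$ is the discriminant of $f$. Thus $A^\circ=\{\Delta\neq0\}$ consists of the curves in $A$ transverse to the line at infinity. They are reduced and have no singular points at infinity.

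Let $U=V\cap A^\circ$. A small real projective transformation moves any point of $\RR V$ into $\RR U$, so
\begin{equation}\label{eq:RU}
R(d,g)\le b_0(\RR U).
\end{equation}

For $F\in A^\circ$ the curves $F_x=0$ and $F_y=0$ have degree $d-1$ and do not meet at infinity. Hence the critical schemes of these polynomials form a finite flat family of degree $(d-1)^2$ over $A^\circ$. Consider the polynomial
\[
\prod_{dF(p)=0}\bigl(t+F(p)\bigr),
\]
in which each critical point is counted with its Milnor number. Its coefficients are regular functions on $A^\circ$ defined over $\RR$. Its order of vanishing at $t=0$ is the total Milnor number of the curve $F=0$. Let $a(F)$ be the coefficient of $t^\delta$. Choose $K\ge1$ so that $\Delta^{K-1}a$ is a polynomial on $A$, and put
\[
\rho=\Delta^Ka .
\]

\begin{lemma}\label{lem:boundary}
If $\overline U$ is the closure of $U$ in $A$, then $U=\overline U\setminus\{\rho=0\}$.
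\end{lemma}

\begin{proof}
A curve in $U$ has total Milnor number $\delta$, so $\rho$ does not vanish on $U$. Conversely, let $F\in\overline U$ and $\rho(F)\ne0$. Then $F\in A^\circ$, and the total Milnor number of the curve $F=0$ is at most $\delta$. By semicontinuity, the sum of the $\delta$-invariants $\delta_p$ of its singular points is at least $\delta$.

At a singular point with $r_p$ branches we have $\mu_p=2\delta_p-r_p+1$ and $\delta_p\ge r_p(r_p-1)/2$; see~\cite{GLS}. So $\mu_p\ge\delta_p$, with equality only for a node. The curve therefore has exactly $\delta$ nodes and no other singular points. Since $V$ is closed among such curves, $F\in U$.
\end{proof}

\subsection{Special points}

\begin{definition}
The \emph{special points} of $F\in U$ are the points $(x:y:1)\in\CP^2$ with $dF(x,y)=0$ and the points $(1:u:0)$ with $f'(u)=0$. If $s$ is a special point and $G$ is a polynomial of degree at most $d$, then $G(s)$ means $G(x,y)$ in the first case and $G_d(1,u)$ in the second. We denote by $E(s)\in\CC^N$ the vector of the values at $s$ of the monomials of degree at most $d$ other than $y^d$.
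\end{definition}

There are at most $(d-1)^2+(d-1)=d(d-1)$ special points. The nodes are the special points with $F(s)=0$.

Over a dense Zariski open subset $U'\subset U$, the distinct special points form a finite unramified covering, of degree $r\le d(d-1)$, on which their multiplicities are locally constant. Consider the tuples $(F,s_1,\dots,s_r)$, where $F\in U'$ and $s_1,\dots,s_r$ are its special points, listed with the nodes first. Let $Z$ be a connected component of the variety of these tuples. It is smooth and irreducible of dimension $n$. Let $\nu$ be the degree of the covering $Z\to U'$.

On $Z$ we have
\[
\rho(F)=\prod_{j>\delta}F(s_j)^{\kappa_j}
\]
with constant positive integers $\kappa_j$. Since $s_j$ is a critical point of $F$ or of $f$, the derivative of the function $F(s_j)$ along a vector $G\in T_FU$ is $G(s_j)=E(s_j)\cdot G$. Hence
\begin{equation}\label{eq:dlog}
(d\log\rho)(G)=\sum_{j>\delta}\frac{\kappa_j\,E(s_j)\cdot G}{F(s_j)}\qquad\text{for }G\in T_FU .
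\end{equation}

Define $\pi\colon Z\times\CC^\delta\to\CC^N$ by
\begin{equation}\label{eq:pi}
\pi(F,s,\lambda)=F-\sum_{j\le\delta}\lambda_jE(s_j)-\sum_{j>\delta}\frac{\kappa_jE(s_j)}{F(s_j)} .
\end{equation}
Its source and target have the same dimension. Let $\deg\pi\ge0$ be the number of points in a general fibre.

\begin{prop}\label{prop:morse}
We have $\nu\,R(d,g)\le\deg\pi$.
\end{prop}

\begin{proof}
For $b\in\RR^N$ consider the function
\[
\varphi_b(F)=\tfrac12\,F\cdot F-b\cdot F-\log|\rho(F)|
\]
on the manifold $\RR U$. Its sublevel sets are compact, by Lemma~\ref{lem:boundary} and because $\rho$ is a polynomial. So it has a minimum on every component of $\RR U$.

A point $F$ is critical if and only if $F-b-\nabla\rho/\rho$ annihilates $T_FU$. The annihilator is the $\delta$-dimensional space spanned by the vectors $E(s)$ at the nodes. The vectors $b\in\CC^N$ for which this condition holds at some $F\in U\setminus U'$ form a constructible set of dimension at most $(n-1)+\delta<N$. Since $\RR^N$ is Zariski dense, we can choose a real $b$ outside this set such that $\pi^{-1}(b)$ has $\deg\pi$ points.

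All critical points of $\varphi_b$ then lie in $U'$. By~\eqref{eq:dlog}, each of the $\nu$ lifts of a critical point to $Z$ extends to a point of $\pi^{-1}(b)$. Now apply~\eqref{eq:RU}.
\end{proof}

\section{The degree of the critical point equations}\label{sec:degree}

We use two forms of B\'ezout's inequality~\cite[\S12.2]{Fulton}. In a product of projective spaces, the number of isolated intersection points of two subvarieties of complementary dimensions is at most their intersection number. On an $n$-dimensional projective variety, the number of isolated common zeros of sections of $n$ globally generated line bundles is at most the intersection number of these bundles.

\subsection{Sums of maps}
Let $X$ be an irreducible variety of dimension $N$, and let $v_0,\dots,v_r\colon X\to\CC^N$ be morphisms. Let $k=(k_0,\dots,k_r)$ be non-negative integers with sum $N$. Choose general affine subspaces $\Lambda_j\subset\CC^N$ of codimension $k_j$, and let $D_k$ be the number of points $x\in X$ with $v_j(x)\in\Lambda_j$ for all $j$. This number is finite.

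\begin{lemma}\label{lem:sum}
We have $\deg(v_0+\dots+v_r)\le\sum_kD_k$.
\end{lemma}

\begin{proof}
If $v=(v_0,\dots,v_r)$ is not generically finite, the left side is zero. Otherwise we divide both sides by the degree of $v$ onto its image, and so assume that $X\subset(\CC^N)^{r+1}$.

Let $\overline X$ be the closure of $X$ in $(\CP^N)^{r+1}$, and let $\eta_0,\dots,\eta_r$ be the hyperplane classes. Then $D_k=\eta^k\cdot[\overline X]$. Let $L$ be the affine subspace $v_0+\dots+v_r=b$, with $b$ general, and write the class of its closure as $\sum c_k\eta^k$.

The coefficient $c_k$ is the number of points in which $\overline L$ meets a product of general linear subspaces of dimensions $k_0,\dots,k_r$. This intersection is transverse and lies in $(\CC^N)^{r+1}$, where it is given by affine equations. Hence $c_k\le1$. The finite set $X\cap L$ has at most $[\overline X]\cdot[\overline L]=\sum c_kD_k$ points.
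\end{proof}

\subsection{Intersection numbers}
We apply the lemma to $X=Z\times\CC^\delta$ and to the summands of~\eqref{eq:pi}, with $v_0=F$. Let $\overline Z$ be the closure of $Z$ in $\CP^N\times(\CP^2)^r$, and let $H,h_1,\dots,h_r$ be the hyperplane classes of the factors. All intersection numbers below are taken on $\overline Z$. Put
\[
y_j=H+d\,h_j,\qquad Y=y_1+\dots+y_r .
\]
All these classes are globally generated, and $H^n=\nu N_{d,g}$.

\begin{lemma}\label{lem:Dk}
Put $l_j=k_j-1$ for $1\le j\le\delta$ and $l_j=k_j$ for $j>\delta$. Then $D_k=0$ unless $0\le l_j\le3$ for all $j\ge1$, and in that case
\[
D_k\le H^{k_0}\,y_1^{l_1}\cdots y_r^{l_r}.
\]
\end{lemma}

\begin{proof}
For $j\ge1$ the vector $v_j$ is a multiple of $E(s_j)$, so the image of $v_j$ has dimension at most $3$. Thus $D_k=0$ if $k_j>3$. If $1\le j\le\delta$ and $k_j=0$, then $\lambda_j$ does not occur in the equations. The solution set is finite, so it is empty.

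In the remaining cases we rewrite the conditions $v_j\in\Lambda_j$.
\begin{itemize}
\item For $j=0$ we have $k_0$ equations of class $H$.
\item For $1\le j\le\delta$, write $\Lambda_j$ as $\alpha_0=1$, $\alpha_1=\dots=\alpha_{l_j}=0$, with linear forms $\alpha_i$. The first equation determines $\lambda_j$ and imposes the open condition $\alpha_0(E(s_j))\ne0$. The other $l_j$ equations have the form $G(s_j)=0$, with $G$ a fixed polynomial of degree at most $d$.
\item For $j>\delta$ we have $l_j$ equations of the form $G(s_j)=c\,F(s_j)$, with $G$ as before and $c\in\CC$.
\end{itemize}
We homogenize each equation of the last two kinds by multiplying $G(s_j)$ by the coefficient of $y^d$ in $F$, which equals $1$ on $Z$. It then has class $y_j$. Altogether there are $k_0+\sum l_j=n$ equations on $\overline Z$, and the $D_k$ points give distinct isolated solutions. B\'ezout's inequality finishes the proof.
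\end{proof}

The next lemma says that an average class $y_j$ is no larger than a bounded multiple of $H$ when $r$ is close to $d^2$.

\begin{lemma}\label{lem:Y}
For $0\le i\le n$ we have $Y^iH^{n-i}\le(3d^2)^iH^n$.
\end{lemma}

\begin{proof}
Let $\ell\subset\CP^2$ be a general line. Let $B_j\subset\overline Z$ be the possibly empty divisor $\{s_j\in\ell\}$, of class $h_j$. By Bertini's theorem, each component of $B_j$ meets $Z$ and has multiplicity one.

For $j\ne j'$, the divisors $B_j$ and $B_{j'}$ have no common component. Indeed, $B_j\cap B_{j'}\cap Z$ is a general fibre of the map from $Z$ to the dual plane given by the line through $s_j$ and $s_{j'}$. So it is empty or of codimension two.

Let $(1:u_0:0)$ be the point of $\ell$ at infinity. Let $\Phi(F)$ be the product of $f'(u_0)$ and the resultant of the restrictions of $F_x$ and $F_y$ to $\ell$. It is a form of degree $2d-1$ in the coefficients of $F$. On $Z$ it vanishes exactly when some special point lies on $\ell$. Thus it vanishes on every $B_j$, but not on all of $\overline Z$.

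It follows that $(2d-1)H-\sum h_j$ is represented by an effective cycle on $\overline Z$. Since $r+d(2d-1)\le3d^2$, so is $3d^2H-Y$. Intersecting this cycle with the globally generated classes $Y$ and $H$ gives
\[
Y^iH^{n-i}\le3d^2\,Y^{i-1}H^{n-i+1}\qquad(1\le i\le n),
\]
and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
A monomial $y_1^{l_1}\cdots y_r^{l_r}$ of degree $i$ occurs in $(2Y)^i/i!$ with coefficient $\prod 2^{l_j}/l_j!$. This is at least $1$ if all $l_j\le3$. All monomials in $H$ and the $y_j$ have non-negative intersection numbers. Therefore Proposition~\ref{prop:morse} and Lemmas~\ref{lem:sum}--\ref{lem:Y} give
\[
\nu\,R(d,g)\le\sum_{i=0}^n\frac{(2Y)^iH^{n-i}}{i!}\le\nu\,N_{d,g}\sum_{i=0}^n\frac{(6d^2)^i}{i!}.
\]
The factor $\nu$ cancels. For $x\ge n$ we have
\[
\sum_{i\le n}\frac{x^i}{i!}\le\Bigl(\frac xn\Bigr)^n\sum_{i\le n}\frac{n^i}{i!}\le\Bigl(\frac{ex}{n}\Bigr)^n .
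\]
Take $x=6d^2$ and note that $6e<17$.
\end{proof}

\section{A uniform bound for Severi degrees}\label{sec:severi}

P.~Di Francesco and C.~Itzykson~\cite{DFI} showed that $\log N_{d,0}\sim3d\log d$. We need an upper bound for all genera, and obtain it from floor diagrams.

A \emph{floor diagram} of degree $d$ and genus $g$ is a connected graph on the vertices $1,\dots,d$, called \emph{floors}, with $d+g-1$ edges. Multiple edges are allowed. Each edge goes from a smaller to a larger floor and has a positive integer weight $w$. At each floor $v$, the outgoing weight minus the incoming weight, denoted $\divv(v)$, is at most $1$.

To \emph{mark} a diagram, first join each floor $v$ to $1-\divv(v)$ new vertices, called \emph{sinks}, by edges leaving $v$. There are $d$ sinks in all. Next insert a \emph{midpoint} in each original edge. Finally, extend the order of the floors to a linear order of all $n$ vertices in which every edge is increasing.

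\begin{theorem}[Brugall\'e and Mikhalkin~\cite{BM}; see {\cite[Theorem~1.6]{FM}}]
The number $N_{d,g}$ is the sum, over the isomorphism classes of marked floor diagrams of degree $d$ and genus $g$, of the product of $w^2$ over the original edges.
\end{theorem}

\begin{prop}\label{prop:severi}
There is an absolute constant $C$ such that
\[
N_{d,g}\le C^n\,m^{3g+3d}\,(\log2m)^d .
\]
\end{prop}

\begin{proof}
The \emph{length} of an edge from floor $i$ to floor $j$ is $\ell=j-i$. The total weight of the edges passing from $\{1,\dots,i\}$ to $\{i+1,\dots,d\}$ is at most $i$. Summing over $i$ gives $\sum w\ell\le d^2/2=mn/2$. Hence
\begin{equation}\label{eq:weight}
\prod w^2\le e^{n/2}\prod w^2e^{-w\ell/m}.
\end{equation}

Choose a spanning tree in each diagram. A marked diagram is determined by the following data.
\begin{enumerate}
\item The kind of each of the $n$ vertices: floor, sink, midpoint of a tree edge, or other midpoint. There are at most $4^n$ possibilities.
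\item The floor to which each sink is joined. There are at most $d^d$ possibilities.
\item The two ends of the edge through each midpoint. For a given length $\ell$ there are at most $\ell$ possibilities.
\item The weights of the $g$ edges outside the tree.
\end{enumerate}
Indeed, (2) gives the divergences, and these together with (4) give the weights on the tree.

For each tree edge we also record the integer $a\ge0$ with $2^a\le w<2^{a+1}$. Summing~\eqref{eq:weight} over all the data, we obtain
\[
N_{d,g}\le4^n\,d^d\,e^{n/2}\,S_1^{\,d-1}S_2^{\,g},
\]
where
\[
S_1=\sum_{a\ge0,\ \ell\ge1}4^{a+1}\ell\,e^{-2^a\ell/m},\qquad S_2=\sum_{w,\ell\ge1}w^2\ell\,e^{-w\ell/m}.
\]
For $t>0$ we have $\sinh t=2\sinh(t/2)\cosh(t/2)\ge te^{t/2}/2$. So for $u>0$,
\[
\sum_{\ell\ge1}\ell e^{-\ell u}=\frac1{4\sinh^2(u/2)}\le4u^{-2}e^{-u/2}.
\]
Consequently
\[
S_1\le16m^2\sum_{a\ge0}e^{-2^a/2m}\le80\,m^2\log2m,\qquad S_2\le4m^2\sum_{w\ge1}e^{-w/2m}\le8m^3 .
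\]
Finally, $d^d=m^d(n/d)^d\le m^de^n$.
\end{proof}

\section{Constructions}\label{sec:constr}

Throughout this section $d$ is sufficiently large. We use L.~Brusotti's theorem~\cite{Brusotti}: any conjugation-invariant set of nodes of a real nodal plane curve can be smoothed by a small real perturbation which keeps the other nodes, and each real node of the set can be smoothed in either of the two ways.

Suppose that the curve has $c$ irreducible components, of geometric genera $g_i$, and that we smooth $t$ nodes which connect all the components. Then the new curve is irreducible, of genus
\begin{equation}\label{eq:genus}
\textstyle\sum g_i+t-c+1 .
\end{equation}

\subsection{Small genus}
A \emph{crossing} is a real node with two real branches. The \emph{Gauss diagram} of a real nodal curve is the real part of its normalization, with the pair of preimages of each crossing marked, considered up to homeomorphism. It is determined by the isotopy type of the real part.

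We shall take a union of many rational curves of bounded degree. Almost all of their parameters can be read from the Gauss diagram, with precision about $d^{-2}$, by means of $o(d)$ additional lines.

\begin{prop}\label{prop:small}
Uniformly for $0\le g\le d$,
\[
\log I(d,g)\ge\bigl(6d-5g-o(d)\bigr)\log d .
\]
\end{prop}

\begin{proof}
Fix an integer $k\ge3$.

\emph{The moving components.}
Take $k+3$ general real lines, and call three of them $L_1,L_2,L_3$. In the union of the other $k$ lines, smooth the $k-1$ nodes lying on one of them. We obtain a curve $\Gamma\in\RR V_{k,0}$ which meets $L_1\cup L_2\cup L_3$ transversally in $3k$ distinct real points. For each $L_i$ choose real affine coordinates $(x,y)$ in which $L_i$ is $y=0$ and its $k$ points on $\Gamma$ satisfy $0<x<1$.

The tangent space of $V_{k,0}$ at $\Gamma$ is the space of sections of the normal bundle $\mathcal O_{\CP^1}(3k-2)$ of its parametrization. A non-zero section cannot vanish at $3k-1$ points. So the abscissas of $3k-1$ of the intersection points are local coordinates on $\RR V_{k,0}$. Choose a small neighbourhood $W$ of $\Gamma$ which these coordinates identify with a cube, of side $\theta>0$, and in which all $3k$ points remain real, distinct and transverse.

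\emph{The rulers.}
Put $s=\lfloor d/\log d\rfloor$. Near each $L_i$ place the $2s$ lines
\[
P_a\colon\ y=\eta\,(x-a/s),\qquad Q_b\colon\ y=\eta\,b/s^2\qquad(0\le a,b<s),
\]
with $\eta>0$ small. We call this set of lines a \emph{ruler}.

Consider a branch which crosses $L_i$ transversally at $\xi=(h+\frac12)/s^2$, where $0\le h<s^2$ is an integer. For small $\eta$ it meets the lines of the ruler in distinct points. The order of $Q_0$ and $Q_1$ along the branch shows which direction is upwards. The branch meets $P_a$ above $Q_b$ if and only if $\xi>(as+b)/s^2$. The numbers $as+b$ run through $0,\dots,s^2-1$. So the order in which the branch meets the ruler determines $h$.

\emph{The curves.}
Put $q=\lfloor(d-6s)/k\rfloor$. Choose an ordered collection $\Gamma_1,\dots,\Gamma_q\in W$, all of whose coordinates have the form $(h+\frac12)/s^2$. There are at least $(\theta s^2/2)^{(3k-1)q}$ choices. Add the three rulers, and fewer than $k$ further real lines, to reach degree $d$. The lines $L_i$ themselves are not included.

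Move each component by a general real projective transformation close to the identity. The union becomes nodal, and the order in which each $\Gamma_j$ meets the lines of the rulers is unchanged. The union has $c=d/k+o(d)$ components, all rational.

Choose a line of a ruler, and smooth one of its crossings with each other component. Smooth $g$ further crossings between lines of the rulers; there are more than $d$ of them left. In all we smooth $t=c-1+g$ crossings, and by~\eqref{eq:genus} we obtain a curve in $\RR V_{d,g}$.

\emph{The count.}
We bound the number of collections that lead to the same Gauss diagram. To undo one smoothing, one chooses two points on the arcs of the diagram and reconnects the four ends in one of two ways. Each intermediate diagram has at most $2d^2$ arcs, a circle without marked points being counted as one arc. So there are at most $8d^4\le d^5$ possibilities at each step, and at most $d^{5t}$ for the diagram of the union.

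There are at most $d^c$ ways to label its circles by the components. There are at most $2kd$ ways to choose an initial arc and an orientation on each $\Gamma_j$. With the correct choices we can read, for each $\Gamma_j$, the order in which its $3k$ successive branches meet the rulers. This determines all coordinates of $\Gamma_j$. Therefore
\[
I(d,g)\ge\frac{(\theta s^2/2)^{(3k-1)q}}{d^{5t+c}\,(2kd)^q}.
\]
Since $q=d/k+o(d)$ and $\log s\sim\log d$, we obtain
\[
\log I(d,g)\ge\bigl(6d-5g-9d/k-o(d)\bigr)\log d .
\]
As $k$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Intermediate genus}

\begin{prop}\label{prop:middle}
If $1\le g\le d^2/400$, then
\[
I(d,g)\ge\frac1{4d^2}\Bigl(\frac{d^2}{g}\Bigr)^{g/2}.
\]
\end{prop}

\begin{proof}
Put $k=\lfloor(d-3)/4\rfloor$, so that $k^2\ge d^2/20$. Take the lines $x=i$ and $y=j$ for $1\le i,j\le2k+1$. Add $d-4k-2\ge1$ real lines which miss the square $[0,2k+2]^2$. Perturb all the lines into general position. We continue to call the crossings in the square $(i,j)$.

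Let $S$ be a set of $g$ crossings $(i,j)$ with $i$ and $j$ both even. Smooth these crossings and the $d-1$ crossings on one of the added lines. By~\eqref{eq:genus} we obtain a curve $C_S\in\RR V_{d,g}$.

Regard $\RR C_S$ as a graph. A \emph{flag} is an ordered pair of adjacent half-edges at a crossing; there are at most $4d^2$ flags. Distinguish the flag (east, north) at $(1,1)$. Suppose that a homeomorphism of $\RP^2$ takes $\RR C_S$ to $\RR C_{S'}$ and respects the distinguished flags. We claim that $S=S'$.

Inside the square, no crossing on a line with odd index has been smoothed. Follow the line $y=1$, then the odd vertical lines, and then the odd horizontal lines. We see that the homeomorphism respects every crossing with an odd coordinate, together with its four half-edges. For even $i$ and $j$, we have $(i,j)\in S$ if and only if the edge leaving $(i-1,j)$ to the east ends at $(i,j+1)$ or $(i,j-1)$. This proves the claim.

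Thus $4d^2I(d,g)\ge\binom{k^2}{g}\ge(d^2/20g)^g\ge(d^2/g)^{g/2}$.
\end{proof}

\subsection{Large genus}

\begin{prop}\label{prop:large}
There is an absolute constant $c>0$ such that $I(d,g)\ge e^{cg}$ for all $g\ge d$. If $\delta$ is even, this many isotopy types are realized by curves without real nodes.
\end{prop}

\begin{proof}
Let $k$ be the largest integer with $k\le\sqrt g$ and $k\equiv d\pmod2$. Then $k\le d-2$. By the theorem of Orevkov and Kharlamov~\cite{OK}, non-singular real curves of degree $k$ have at least $e^{c'k^2}$ isotopy types, for an absolute constant $c'>0$.

Let $C_0$ be such a curve. Add a general pair of complex conjugate lines and $u=(d-k-2)/2$ general real conics without real points. The union is nodal. Its only real node is the solitary point where the two lines meet.

Smooth a conjugate pair of nodes joining the lines to $C_0$, and, for each conic, a conjugate pair joining it to $C_0$. The result is irreducible, of genus $(k-1)(k-2)/2+u\le g$. So it has at least $\delta$ nodes. Keep $\lfloor\delta/2\rfloor$ conjugate pairs of them, and keep the solitary node if $\delta$ is odd. Smooth the remaining nodes without creating an oval.

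We obtain a curve in $\RR V_{d,g}$. Apart from one isolated point when $\delta$ is odd, its real part is isotopic to $\RR C_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:order} and Theorem~\ref{thm:six}}\label{sec:proofs}

Theorem~\ref{thm:bound} and Proposition~\ref{prop:severi} give
\begin{equation}\label{eq:final}
\log R(d,g)\le(4g+6d)\log m+d\log\log2m+O(n),
\end{equation}
with an absolute implied constant.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The right side of~\eqref{eq:final} is $O(n\log2m)$, which is the upper bound. For the lower bound there are three cases.

If $g\le d$, then $n\le4d$ and $2m\le d$. Proposition~\ref{prop:small} gives $\log I(d,g)\ge(1-o(1))\,d\log d$.

If $d\le g\le d^2/400$, then $g\le n\le4g$. Proposition~\ref{prop:middle} gives $\log I(d,g)\ge\frac g2\log(d^2/g)-\log4d^2$.

If $g\ge d^2/400$, then $n\le4g$ and $m\le400$. Proposition~\ref{prop:large} gives $\log I(d,g)\ge cg$.

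In each case the bound is at least a positive absolute constant times $n\log2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Since $m\le d$ and $g=o(d)$, inequality~\eqref{eq:final} gives $\log R(d,g)\le(6+o(1))\,d\log d$. Proposition~\ref{prop:small} gives $\log I(d,g)\ge(6-o(1))\,d\log d$.
\end{proof}

\begin{proof}[Proof of the corollary]
The lower bound is Proposition~\ref{prop:large}. The upper bound follows from Theorem~\ref{thm:order}, because $g\le n\le4g$.
\end{proof}

\end{document}
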